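# Identification of the Dose–Response Curve with a Bunching Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mass point in a continuous treatment can identify the effect of every dose, without instruments, covariates, parametric distributions or analytic extrapolation. Caetano, Caetano, Goff and Nielsen (2025) identify the marginal effect at the mass point by assuming an independent error in the regression of the untreated outcome on a latent selection index. We place the independent error in the reverse regression. An explicit reweighting of the bunchers then recovers the counterfactual outcome distribution at every dose, with treatment effects restricted only by continuity at zero. Given one control variable, which may be endogenous and need not be excluded, the functional form of the index can also be left unknown. The dose–response curve is estimable at a polynomial rate. If the treatment is linear in the index near zero, the minimax rate is that of ordinary nonparametric regression. We also find the minimax rate of the original design when errors may be Gaussian, and it is logarithmic.

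## 1 Introduction

This paper shows that bunching in a continuous treatment can identify the whole dose–response curve. The treatment is endogenous, its effects are heterogeneous, and the researcher need observe only the treatment and the outcome.

Consider smoking during pregnancy. Most mothers smoke nothing and the rest smoke varying amounts. These groups would have babies of different weights even if nobody smoked. We would like to know how much birth weight is lost at each dose. Caetano, Caetano, Goff and Nielsen (2025), henceforth CCGN, took the first nonparametric step. They write the untreated outcome as a function of a latent selection index plus an independent error. Removing the error by deconvolution identifies the marginal effect at zero. To reach positive doses, they assume that the selection bias is real analytic and sum its Taylor series. They leave the statistical properties of the design open.

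We start from a different feature of the same data. Untreated outcomes are observed for the bunchers and, in the limit, for those who take very small doses. The ratio of the two outcome densities is a hazard. It equals the density of the treatment just above zero divided by the probability of bunching, *among people with a given untreated outcome*. Under continuity conditions alone, bunching therefore reveals how selection at the margin depends on a potential outcome.

To leave the margin, we assume that the latent index is a multiple of the untreated outcome plus an independent error. All distributions are unknown, as is the map from the index to the treatment. This is the mirror image of the CCGN assumption, and both hold under joint normality. In the mirror model, raising the index moves the hazard exactly as shifting the untreated outcome does. The hazard observed at zero thus traces out the hazard at every dose. Integrating it gives weights that turn the bunchers into a control group for any dose.

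The two assumptions are not nested, but their consequences are very different. In the table, $\ell$ and $\gamma$ are smoothness indices.

| | CCGN design | This paper |
|---|---|---|
| Independent error in | outcome given index | index given outcome |
| Identified without analyticity | marginal effect at zero | counterfactual distribution at every dose |
| Rate, in classes containing the Gaussian Tobit model | $(\log n)^{-3\ell/2}$, optimal (Theorem 5) | polynomial; $n^{-\gamma/(2\gamma+1)}$, optimal, with a locally linear first stage (Theorem 4) |

Bunching methods go back to Saez (2010). For tax kinks, Blomquist et al. (2021) prove nonidentification and Huang (2026) derives minimax rates. Caetano (2015) uses bunching in a treatment to test exogeneity, and Caetano, Caetano and Nielsen (2024) correct for endogeneity under functional form and shape restrictions.

Our argument is closest in logic to work on survey callbacks. Building on Alho (1990), Miao, Li, Zhang and Sun (2021) compare the outcome densities of early and late respondents and fix a remaining scalar through a monotone equation. They work on a known logit scale with two calls. Here the link is unknown, and the comparison is carried to a continuum of doses. Our selection equation is a transformation model, as in Horowitz (1996), except that its regressor is missing for everyone who is treated. We know of no earlier nonparametric identification of the whole curve from bunching that avoids analytic continuation.

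Section 2 identifies the hazard, and Section 3 contains the main theorem. Section 4 adds control variables. Section 5 studies estimation in both designs, and Section 6 concludes. Proofs are in the Appendix.

## 2 Identification at the bunching point

### 2.1 Parameters of interest and the identification problem

The treatment $X\ge0$ has a mass point $p=P(X=0)\in(0,1)$. Potential outcomes are $Y(x)$, and we observe $Y=Y(X)$. Both $Y$ and $Y(0)$ are integrable. We may also observe controls $Z$ that the treatment does not affect. Write $W=(Y(0),Z)$, $\mu(x)=E[Y\mid X=x]$, and $F_X$ for the distribution function of $X$. The dose–response curve and the marginal effect at zero are
$$\mathrm{ATT}(x)=E[Y(x)-Y(0)\mid X=x],\qquad \mathrm{AME}=\lim_{x\downarrow0}\mathrm{ATT}(x)/x .$$
These parameters, and all quantile effects on the treated, are identified once the joint law of $(X,W)$ is.

Let $\pi(x\mid W)=P(X\le x\mid W)$, and let $M(A)=P(X=0,\ (Y,Z)\in A)$ be the observed measure of the bunchers. If $\pi(0\mid W)>0$ almost surely, iterated expectations give
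$$P(X\le x,\ W\in A)=\int_A\frac{\pi(x\mid\cdot)}{\pi(0\mid\cdot)}\,dM.\tag{1}$$
The problem is to identify the weight in (1).

### 2.2 The selection hazard

**Assumption 1.** For each $e>0$, $P(|Y-Y(0)|>e\mid 0<X\le x)\to0$ as $x\downarrow0$.

This says that small doses have small effects. It is the only restriction on treatment effects in our identification theorems.

**Assumption 2.** $\pi(0\mid W)>0$ almost surely. For some $r\ge0$ with $0<E[r(W)\pi(0\mid W)]<\infty$,
$$\frac{\pi(x\mid W)-\pi(0\mid W)}{x}\to r(W)\,\pi(0\mid W)\quad\text{in }L^1\text{ as }x\downarrow0 .$$

We call $r$ the *selection hazard*. It is the slope at $x=0$ of the weight in (1).

**Theorem 1.** *Under Assumptions 1 and 2, the observed measures $x^{-1}P(0<X\le x,\ (Y,Z)\in\cdot\,)$ converge weakly to a measure $B$ as $x\downarrow0$, and $r=dB/dM$. Hence $r$ is identified.*

Without controls, and in terms of densities,
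$$r(y)=\frac{f_X(0^+)}{p}\cdot\frac{f_{Y\mid X=0^+}(y)}{f_{Y\mid X=0}(y)} .$$

## 3 Identification away from the bunching point

In this section there are no controls.

### 3.1 The selection equation

**Assumption 3.** $X=h(I)$ with $I=\eta-\beta Y(0)$ and $\beta\in\mathbb R$, where:

1. $\eta$ is independent of $Y(0)$, and its distribution function $F$ has a bounded, continuous, positive density.
2. $h=0$ on $(-\infty,0]$. On $[0,\infty)$, $h$ is continuous and strictly increasing, with $h'(0^+)=1$.
3. The support of $Y(0)$ is $\mathbb R$.

The scalar $\beta$, the functions $F$ and $h$, and the law of $Y(0)$ are all unknown. The unit slope is a normalization, since $\eta$ and $\beta$ can be rescaled. The shock $\eta$ may be related in any way to the gains $Y(x)-Y(0)$, so selection on gains is allowed.

**Example.** A person has a target $y^*$, believes that each unit of treatment adds $\tau>0$ to the outcome, and faces a unit cost $q$ independent of $Y(0)$. Minimizing $\frac12(y^*-Y(0)-\tau x)^2+qx$ over $x\ge0$ gives $X=\max\{0,(y^*-Y(0))/\tau-q/\tau^2\}$, which has the assumed form.

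CCGN instead take $Y(0)=s(I)+\varepsilon$, with $\varepsilon$ independent of $I$ among bunchers. If $(I,Y(0))$ is nondegenerate normal, both models hold. If $Y(0)$ is normal, $\eta$ is logistic and $\beta\neq0$, only ours holds, because the variance of $Y(0)$ changes with $I$. If $\varepsilon$ is bounded and $s$ is strictly increasing, only theirs can hold.

### 3.2 Identifying the counterfactual distribution

Let $\Lambda$ be the inverse of $h$ on $[0,\infty)$, and let $\rho=F'/F$. Assumption 3 gives
$$\pi(x\mid y)=F(\Lambda(x)+\beta y),\qquad r(y)=\rho(\beta y).\tag{2}$$
Put $\lambda_0=1/\beta$. The hazard at index value $t$ is $\rho(\beta y+t)=r(y+\lambda_0t)$, which is the hazard at zero of someone with another untreated outcome. This suggests the following observable quantities, for $\lambda\in\mathbb R$ and $j\in\{0,1\}$:
$$w_\lambda(y,v)=\exp\int_0^v r(y+\lambda t)\,dt,\qquad \Gamma(\lambda,v)=E\big[\mathbf 1\{X=0\}\,w_\lambda(Y,v)\big],$$
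$$N_j(\lambda,v)=E\big[\mathbf 1\{X=0\}\,Y^j\,w_\lambda(Y,v)\,r(Y+\lambda v)\big].$$

**Theorem 2.** *Under Assumptions 1 and 3, $r$ has a unique continuous version, and the joint law of $(X,Y(0))$ is identified as follows.*

*(a) $r$ is constant if and only if $\beta=0$. In that case $Y(0)$ is independent of $X$ and has law $M/p$.*

*(b) Otherwise, $\lambda_0$ is the only real solution of $\Gamma(\lambda,\infty)=1$. For $0<x<h(\infty)$, $\Lambda(x)$ is the only solution $v$ of $\Gamma(\lambda_0,v)=F_X(x)$. Moreover,*
$$P(X\le x,\ Y(0)\in A)=E\big[\mathbf 1\{X=0,\ Y\in A\}\,w_{\lambda_0}(Y,\Lambda(x))\big],\tag{3}$$
$$\mathrm{ATT}(x)=\mu(x)-\frac{N_1(\lambda_0,\Lambda(x))}{N_0(\lambda_0,\Lambda(x))}.\tag{4}$$

*(c) If $\beta\ne0$, $F$ is log-concave, and $h(x_0)=x_0$ for a known $x_0>0$, then $\lambda_0$ is also the only solution of $\Gamma(\lambda,x_0)=F_X(x_0)$.*

The equation in (b) says that the reweighted bunchers must add up to the whole population. It finds both the sign and the size of selection, with no monotonicity condition on $r$. It does use the tail of $Y(0)$, in the manner of identification at infinity (Chamberlain, 1986; Khan and Tamer, 2010). Part (c) avoids this when $h$ is linear on some interval $[0,x_0]$, as in a Tobit equation with an unknown error distribution.

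**Remark.** Suppose also that $Y(x)=g(x,Y(0))$, with $g$ continuous and strictly increasing in its second argument. Then
$$F_{Y\mid X=x}(g(x,y))=F_{Y(0)\mid X=x}(y).$$
The right side is identified by (3), and $Y(0)$ has full support given $X=x$. Hence $g(x,\cdot)$ is identified for almost every dose, and so is the distribution of $Y(x)$ in the whole population.

## 4 Identification with control variables

Assumption 3 makes the index linear in $Y(0)$. One control variable removes this restriction. The control may affect the treatment and all potential outcomes, and its joint law with $Y(0)$ is not modeled. We give two sufficient conditions.

**Assumption 4A (additive index).** $X=h(\eta-g_1(Y(0))-g_2(Z))$, where $Z$ is scalar, $\eta$ is independent of $W$, and $F$ and $h$ are as in Assumption 3. The support of $W$ is a product of two nondegenerate intervals. The unknown functions $g_1,g_2$ and $\rho$ are continuously differentiable with nonvanishing derivatives. The support of $g_1(Y(0))+g_2(Z)$ is $\mathbb R$.

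This allows bounded outcomes, and it is invariant to smooth monotone changes in the scale of $Y$.

**Assumption 4B (single index).** Assumption 2 holds, and there is an unknown scalar function $U$ of $W$ such that:

1. For every $x$, $\pi(x\mid W)$ depends on $W$ only through $U$, and $R=r(W)$ is a one-to-one function of $U$.
2. If $\mathbf 1\{X=0\}\psi(R)$ is integrable and $E[\mathbf 1\{X=0\}\psi(R)\mid Z]=0$, then $\psi(R)=0$ almost surely.

Assumption 4B has no functional form and no additive error. Its second part is a completeness condition on observables. It holds, for instance, when $(I,Y(0),Z)$ is nondegenerate normal and $Z$ is correlated with $I$. In that case $U=E[I\mid W]$ given $Z$ follows an exponential family among bunchers.

**Theorem 3.** *Under Assumption 1 and either Assumption 4A or Assumption 4B, the joint law of $(X,Y(0),Z)$ is identified.*

Under 4A, we recover the index from the partial derivatives of $r$, as Horowitz (2001) does for an additive regression with an unknown link. Under 4B, bunching supplies an exclusion restriction. The hazard reveals the index, and $Z$ is unrelated to the treatment given the index. The resulting integral equation has the form studied by D'Haultfœuille (2010), who assumes an excluded variable at the outset.

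## 5 Estimation

We observe $n$ independent draws of $(X,Y)$. Fix $\gamma>0$, a largest dose of interest $\bar x>0$, and a large constant $K$. Let $A_y=(y,\infty)$ for $y\ge0$ and $A_y=(-\infty,y]$ for $y<0$. Hölder norms include the supremum norm.

**Assumption 5.** On $(0,\bar x+1]$, $X$ has a density $f_X\ge1/K$, and $f_X$ and $f_X\mu$ have Hölder-$\gamma$ norm at most $K$. For every $y$, the function $t\mapsto f_X(t)P(Y\in A_y\mid X=t)$ has Hölder-$\gamma$ norm at most $Ke^{-y^2/K}$ there, and $M(A_y)\le Ke^{-y^2/K}$.

Our benchmark is the *Gaussian Tobit model*: $I$ and $\varepsilon$ are independent standard normals, $X=\max\{0,I\}$, and $Y(x)=I+\varepsilon$ for all $x$. We take $K$ large enough that it lies, with room to spare, in every class below.

### 5.1 The dose–response curve

**Assumption 6.** $1/K\le|\beta|\le K$ and $\Lambda(\bar x)\le K$. The densities of $Y(0)$ and $\eta$ are positive and continuously differentiable. Each of them, say $q$, satisfies $q(t)\le Ke^{-t^2/K}$ and $|(\log q)'(t)|\le K(1+|t|)$.

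Let $\mathcal P$ be the class of models satisfying Assumptions 1, 3, 5 and 6. Let $\mathcal P_0\subset\mathcal P$ add the conditions of Theorem 2(c), with $x_0\le\bar x$.

Put $a_n=n^{-1/(2\gamma+1)}$ and $\delta_n=a_n^\gamma$. Take a bounded kernel $\kappa$ on $[0,1]$ with $\int\kappa=1$ and vanishing moments of orders $1,\dots,\lfloor\gamma\rfloor$. Let $\hat M$ and $\hat F_X$ be the empirical versions of $M$ and $F_X$, and let
$$\hat B(A)=\frac1{na_n}\sum_{j=1}^n\kappa(X_j/a_n)\,\mathbf 1\{0<X_j\le a_n,\ Y_j\in A\}.$$
Use the same kernel on $(x,x+a_n]$ to estimate $f_X(x)\mu(x)$ and $f_X(x)$. Let $\hat\mu(x)$ be the ratio, with the denominator floored at $1/K$. For a signed measure or a density $\nu$, define
$$\|\nu\|=|\nu(\mathbb R)|+\int e^{y^2/(4K)}\,|\nu(A_y)|\,dy .$$
Let $\mathcal C_L$ be the convex set of pairs $(m,b)$ of continuously differentiable functions satisfying
$$L^{-1}e^{-Ly^2}\le m,b\le Le^{-y^2/K},\qquad |m'|,\,b\le L(1+|y|)\,m,\qquad |b'|\le L(1+|y|)\,b .$$

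The estimator consists of one convex program and two scalar searches.

1. Choose $(\hat m,\hat b)\in\mathcal C_L$ to minimize $\|m-\hat M\|+\|b-\hat B\|$, to within $1/n$. Compute $\hat\Gamma$ and $\hat N_j$ from the buncher density $\hat m$ and the hazard $\hat b/\hat m$.
2. Choose $\hat\lambda$ in $\{1/K\le|\lambda|\le K\}$. For $\mathcal P_0$, minimize $|\hat\Gamma(\lambda,x_0)-\hat F_X(x_0)|$. For $\mathcal P$, minimize $|\hat\Gamma(\lambda,T_n)-1|$, where $T_n=\sqrt{\epsilon\log n}$.
3. Choose $\hat\Lambda(x)\in[0,K]$ to minimize $|\hat\Gamma(\hat\lambda,v)-\hat F_X(x)|$, and substitute the estimates into (4).

**Theorem 4.** *There are positive constants $L,\epsilon,\alpha,c,C$, depending only on $K,\gamma,\bar x,x_0$ and $\kappa$, such that the following hold for all large $n$.*

*(a) $E|\widehat{\mathrm{ATT}}(x)-\mathrm{ATT}(x)|\le Cn^{-\gamma/(2\gamma+1)}$, uniformly over $\mathcal P_0$ and $x\in(0,\bar x]$.*

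*(b) For each fixed $x\in(0,\bar x]$, every estimator has worst-case risk at least $cn^{-\gamma/(2\gamma+1)}$ over $\mathcal P_0$. This remains true if the joint law of $(X,Y(0))$ is known.*

*(c) $E|\widehat{\mathrm{ATT}}(x)-\mathrm{ATT}(x)|\le Cn^{-\alpha}$, uniformly over $\mathcal P$ and $x\in(0,\bar x]$.*

On $\mathcal P_0$, correcting for endogeneity therefore costs nothing in the rate. The bounds are uniform in $x$, so they also give polynomial rates for the marginal effect whenever $|\mathrm{ATT}(x)/x-\mathrm{AME}|\le Kx$. It suffices to use $\widehat{\mathrm{ATT}}(x_n)/x_n$, with $x_n$ the square root of the rate.

### 5.2 The deconvolution design

Let $\ell\ge1$ be an integer and take $\gamma\ge2$. Define $\mathcal Q$ as the class of models that satisfy Assumptions 1 and 5 and the following conditions:

- $X=\max\{0,I\}$ and $Y(0)=s(I)+\varepsilon$, where $s$ is strictly increasing, $s(0)=0$, and $\varepsilon$ is independent of $I$.
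- $S=s(I)$ has a density $f_S\in C^\ell(\mathbb R)$, with $f_S(0)\ge1/K$ and derivatives of orders $0,\dots,\ell$ bounded by $K$.
- The unknown error law satisfies $|Ee^{\mathrm i\omega\varepsilon}|\ge K^{-1}e^{-K\omega^2}$.

This is a smooth version of the CCGN model. It allows Gaussian errors, which they use in their application. Differentiating $F_S(s(x))=F_X(x)$ gives their formula
$$\mathrm{AME}=\mu'(0^+)-f_X(0^+)/f_S(0).\tag{5}$$

**Theorem 5.** *The minimax mean absolute error for $\mathrm{AME}$ over $\mathcal Q$ is of exact order $(\log n)^{-3\ell/2}$. The lower bound already holds over two models, one of which is the Gaussian Tobit model.*

The exponent is three times that of classical Gaussian deconvolution (Carroll and Hall, 1988; Fan, 1991). The gain arises because the density among bunchers is supported on a half-line and is needed only at the endpoint. The rate is still slower than every power of $n$. Hence the gap between Theorems 4 and 5 comes from the identifying assumptions, and no better estimator can close it.

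## 6 Concluding remarks

Under continuity conditions, bunching identifies how selection at the margin depends on the untreated outcome. One independence restriction on the selection equation extends this knowledge to every dose. It yields average and distributional effects, and it permits estimation at polynomial rates.

That restriction is substantive and must be defended in each application, as must the CCGN restriction. Three statistical questions remain. We have not found the best exponent in Theorem 4(c), derived limit distributions, or obtained bounds that are uniform as $\beta\to0$.

## Appendix A: Proofs

Below, $c$ and $C$ are positive constants that depend only on the class and the kernel. They may change from line to line.

### A.1 Proof of Theorem 1

Let $\psi$ be bounded and Lipschitz. By Assumption 2, $P(0<X\le x)=O(x)$. Assumption 1 then gives
$$x^{-1}E\big[\{\psi(Y,Z)-\psi(W)\}\mathbf 1\{0<X\le x\}\big]\to0 .$$
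By Assumption 2 again,
$$x^{-1}E\big[\psi(W)\mathbf 1\{0<X\le x\}\big]\to E[\psi(W)r(W)\pi(0\mid W)]=\int\psi r\,dM .$$
So the weak limit exists and equals $r\,dM$. Since $\pi(0\mid W)>0$, the measure $M$ has the same null sets as the law of $W$. ∎

### A.2 Proof of Theorem 2

Because $F'$ is bounded and $\Lambda'(0^+)=1$, dominated convergence gives Assumption 2 with $r(y)=\rho(\beta y)$. This version is continuous and positive. It is the only continuous version because $M$ has support $\mathbb R$, and it is identified by Theorem 1.

(a) If $\beta=0$, the claims are immediate. If $\beta\ne0$ and $r$ is constant, then $\log F$ is linear on $\mathbb R$, which is impossible.

(b) For $\lambda\ne0$, put $\theta=\lambda_0/\lambda$ and $V=\beta Y(0)$. Since $r(y+\lambda t)=(\log F)'(\beta y+t/\theta)$,
$$w_\lambda(y,v)=\left(\frac{F(\beta y+v/\theta)}{F(\beta y)}\right)^{\theta},\qquad \Gamma(\lambda,v)=E\big[F(V)^{1-\theta}F(V+v/\theta)^{\theta}\big].\tag{6}$$
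Let $v\uparrow\infty$ and use monotone convergence.

- If $\theta<0$, then $\Gamma(\lambda,\infty)=\infty$. The same holds at $\lambda=0$, since $r>0$.
- If $\theta>0$, then $\Gamma(\lambda,\infty)=E[F(V)^{1-\theta}]$. Since $0<F<1$, this is below one for $\theta<1$ and above one for $\theta>1$.

So $\lambda_0$ is the only root.

At $\theta=1$, (6) gives $\Gamma(\lambda_0,v)=P(I\le v)$. This is strictly increasing in $v$ and equals $F_X(x)$ at $v=\Lambda(x)$. Also $w_{\lambda_0}(y,\Lambda(x))=\pi(x\mid y)/\pi(0\mid y)$, so (3) follows from (1).

Finally, $N_j(\lambda_0,v)=E[Y(0)^jF'(V+v)]$. By Bayes' rule, $N_1/N_0=E[Y(0)\mid I=v]$. Since $X=x$ exactly when $I=\Lambda(x)$, this proves (4).

(c) Log-concavity makes $r$ monotone, and $r$ is not constant by (a). Fix $\lambda\ne\lambda_0$. The difference $r(y+\lambda t)-r(y+\lambda_0t)$ has one weak sign for all $y$ and all $t>0$. For fixed $t>0$ it cannot vanish for every $y$, because a monotone periodic function is constant. By continuity and full support,
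$$\Gamma(\lambda,x_0)\ne\Gamma(\lambda_0,x_0)=P(I\le x_0)=F_X(x_0).\qquad∎$$

### A.3 Proof of Theorem 3

*Under Assumption 4A.* As in A.2, Assumption 2 holds and the continuous function $r(y,z)=\rho(g_1(y)+g_2(z))$ is identified on the support of $W$. Hence $\partial_yr/\partial_zr=g_1'(y)/g_2'(z)$ is identified.

Fix an interior point $(y_0,z_0)$ and put $\beta=g_2'(z_0)$. Then
$$\frac{g_1'(y)}\beta=\frac{\partial_yr}{\partial_zr}(y,z_0),\qquad \frac{g_2'(z)}\beta=\frac{g_1'(y_0)}{\beta}\cdot\frac{\partial_zr}{\partial_yr}(y_0,z).$$
Integration identifies
$$U=\{g_1(Y(0))+g_2(Z)-g_1(y_0)-g_2(z_0)\}/\beta$$
as a function of $W$. After a shift of $\eta$, we have $X=h(\eta-\beta U)$, where $U$ has full support and is independent of $\eta$. The hazard is a known function of $U$, and $U$ is observed for bunchers. The proof of Theorem 2(b), with $U$ in place of $Y(0)$, identifies the weight in (1).

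*Under Assumption 4B.* Since $R$ is a one-to-one function of $U$, the weight in (1) can be written $\psi_x(R)$. Applying (1) to sets defined by $Z$ gives
$$E[\mathbf 1\{X=0\}\psi_x(R)\mid Z]=P(X\le x\mid Z).$$
By Theorem 1, $R$ is a known function of the data for bunchers. Completeness gives at most one integrable solution $\psi_x$, and (1) finishes the proof. ∎

### A.4 Proof of Theorem 4

Integration by parts gives, for continuously differentiable $g$,
$$\Big|\int g\,d\nu\Big|\le\|\nu\|\,\sup_y\,(|g(y)|+|g'(y)|)\,e^{-y^2/(4K)}.\tag{7}$$

**Lemma A.1.** *Let $\Psi$ be any of $\Gamma,N_0,N_1$. Write $\Psi_1,\Psi_2$ for its values at two pairs in $\mathcal C_L$, and put $D=\|m_1-m_2\|+\|b_1-b_2\|$. For $T\ge1$, $|\lambda|\le K$ and $0\le v\le T$,*
$$|\Psi_1(\lambda,v)-\Psi_2(\lambda,v)|\le e^{CT^2}D .$$
*On $|\lambda|\le K$, $0\le v\le K$, the function $\Psi$ is bounded and Lipschitz in $(\lambda,v)$, and $\partial_v\Gamma=N_0\ge c$, uniformly over $\mathcal C_L$.*

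*Proof.* Call $g$ *tame* if $|g|+|g'|\le\exp\{CT(T+|y|)\}$. Tameness survives products, shifts of size at most $KT$, and integration over a parameter in $[0,T]$, at the cost of a larger $C$. Since $CT|y|\le y^2/(4K)+KC^2T^2$, (7) gives $|\int g\,d\nu|\le e^{CT^2}\|\nu\|$ for tame $g$.

For $(m,b)\in\mathcal C_L$ and $r=b/m$, we have $r\le L(1+|y|)$ and $|r'|\le2L^2(1+|y|)^2$. So $r$ and $w_\lambda(\cdot,v)$ are tame. The bound on $m'/m$ makes $m(\cdot-a)/m(\cdot)$ tame for $|a|\le KT$.

Move along the segment from $(m_1,b_1)$ to $(m_2,b_2)$, which stays in $\mathcal C_L$. Denote derivatives along it by dots, so that $\dot m=m_2-m_1$, $\dot b=b_2-b_1$ and $\dot r=(\dot b-r\dot m)/m$.

Each $\Psi$ equals $\int mG$, where $G$ is $w_\lambda(y,v)$ or $y^jw_\lambda(y,v)r(y+\lambda v)$. Hence $\dot\Psi$ is $\int\dot mG$ plus terms of the form
$$\int m(y)g(y)\,\dot r(y+\lambda t)\,dy=\int(\dot b-r\dot m)(y)\;g(y-\lambda t)\,\frac{m(y-\lambda t)}{m(y)}\,dy .$$
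Here $g$ is tame, and $t$ either equals $v$ or is integrated over $[0,v]$. Every term integrates a tame function against $\dot m$ or $\dot b$. These are $O(e^{-y^2/K})$, which justifies differentiating under the integral. So $|\dot\Psi|\le e^{CT^2}D$, and the first claim follows.

For $v\le K$, the function $G$ and its derivatives in $\lambda$ and $v$ are bounded by $e^{C(1+|y|)}$. This gives boundedness and the Lipschitz property. Finally, $w_\lambda\ge1$, and $m$ and $r$ are bounded below on bounded sets, so $N_0\ge c$. ∎

**Step 1: the true pair lies in $\mathcal C_L$.** Let $f$ be the density of $Y(0)$. The true pair is $m(y)=f(y)F(\beta y)$ and $b(y)=f(y)F'(\beta y)$.

Each density $q$ in Assumption 6 exceeds some $c$ at a point of a fixed bounded interval, because it integrates to one and has uniformly small tails. The bound on $(\log q)'$ then gives $q(t)\ge ce^{-Ct^2}$. It follows that $F(t)\ge ce^{-Ct^2}$ as well.

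Integrating $F'$ over $[t-(1+|t|)^{-1},t]$ gives $F(t)\ge e^{-2K}F'(t)/(1+|t|)$. So $\rho(t)\le e^{2K}(1+|t|)$. These bounds place $(m,b)$ in $\mathcal C_L$ for some $L$ depending only on $K$.

**Step 2: sampling error.** For all but countably many $y$, $B(A_y)$ is the limit of $f_X(t)P(Y\in A_y\mid X=t)$ as $t\downarrow0$. By Assumption 5 and the moment conditions on $\kappa$,

- $\hat B(A_y)$ has bias at most $Ca_n^\gamma e^{-y^2/K}$ and variance at most $Ce^{-y^2/K}/(na_n)$;
- $\hat M(A_y)$ is unbiased, with variance at most $Ke^{-y^2/K}/n$.

The total masses obey the same bounds without the exponential factor. Integrating against $e^{y^2/(4K)}$ gives
$$E\big[\|\hat M-M\|+\|\hat B-B\|\big]\le C\delta_n.\tag{8}$$
By Step 1 and the triangle inequality, $D=\|\hat m-m\|+\|\hat b-b\|$ satisfies $ED\le C\delta_n$. The same bias and variance calculation gives $E|\hat\mu(x)-\mu(x)|\le C\delta_n$.

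Put $\mathcal E=D+|\hat F_X(x)-F_X(x)|+|\hat F_X(x_0)-F_X(x_0)|$. Its mean is at most $C\delta_n$.

**Step 3: the error in $\hat\lambda$ on $\mathcal P_0$.** The value $\lambda_0$ is feasible in the search for $\hat\lambda$. Lemma A.1 therefore gives $|\Gamma(\hat\lambda,x_0)-\Gamma(\lambda_0,x_0)|\le C\mathcal E$. Now
$$\partial_\lambda\Gamma(\lambda,x_0)=\int_0^{x_0}t\int m(y)\,w_\lambda(y,x_0)\,r'(y+\lambda t)\,dy\,dt,$$
and $r'$ has one sign.

We have $\rho(0)\ge F'(0)\ge c$. Also $\rho(t_1)\le F'(t_1)/F(0)\le c/2$ for a fixed large $t_1$. So $|r'|$ has integral at least $c/2$ over a fixed bounded interval. Since $m$ is bounded below on bounded sets, $|\partial_\lambda\Gamma|$ is bounded away from zero on $[-K,K]$. Hence $|\hat\lambda-\lambda_0|\le C\mathcal E$.

**Step 4: the error in $\hat\lambda$ on $\mathcal P$.** Write $T=T_n$. By Assumption 6, $\Gamma(\lambda_0,T)=P(I\le T)\ge1-Ce^{-cT^2}$. Lemma A.1 and the definition of $\hat\lambda$ give
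$$|\Gamma(\hat\lambda,T)-1|\le\xi:=2e^{CT^2}D+Ce^{-cT^2}.$$
Let $\theta=\lambda_0/\hat\lambda$, so that $K^{-2}\le|\theta|\le K^2$. Note that $EF(V)=p$ and $1-p\ge1/K$. We apply (6) in three cases.

- If $0<\theta\le1$, concavity gives
$$\Gamma(\hat\lambda,T)\le EF(V)^{1-\theta}\le1-(1-\theta)(1-p).$$
- If $\theta>1$, the inequality $z^\theta\ge1+\theta(z-1)$, applied to $z=F(V+T/\theta)/F(V)$, gives
$$\Gamma(\hat\lambda,T)\ge p+\theta\{P(I\le T/\theta)-p\}\ge1+(\theta-1)(1-p)-Ce^{-cT^2}.$$
- If $\theta<0$, restrict the expectation to $|V|\le1$, an event of probability at least $c$. There $F(V)\ge c$, while $F(V+T/\theta)\le F(1-T/K^2)\to0$ uniformly over the class. So $\Gamma(\hat\lambda,T)\ge2$ for large $n$, which forces $\xi\ge1$.

In every case, $|\hat\lambda-\lambda_0|\le K|1-\theta|\le C(e^{CT^2}D+e^{-cT^2})$. The mean of the right side is at most $C(n^{C\epsilon}\delta_n+n^{-c\epsilon})$. For small $\epsilon$, this is $O(n^{-\alpha})$ for some $\alpha>0$.

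**Step 5: parts (a) and (c).** Put $\mathcal E'=\mathcal E+|\hat\lambda-\lambda_0|$. By Lemma A.1, $\hat\Gamma(\hat\lambda,\Lambda(x))$ is within $C\mathcal E'$ of $\hat F_X(x)$. The same then holds for $\hat\Gamma(\hat\lambda,\hat\Lambda(x))$.

Since $\partial_v\hat\Gamma\ge c$, we obtain $|\hat\Lambda(x)-\Lambda(x)|\le C\mathcal E'$. By Lemma A.1 again, the estimated ratio in (4) is within $C\mathcal E'$ of the true ratio. Taking expectations and using Steps 2–4 proves (a) and (c).

**Step 6: part (b).** We use the two-point bound (Tsybakov, 2009, Chapter 2). Suppose two models have targets $d$ apart, and their sample laws have bounded Kullback–Leibler divergence, or total variation distance at most $1/2$. Then every estimator has risk at least $cd$ in one of them.

Compare the Gaussian Tobit model with the model that adds $\tau(t)=a_n^\gamma\psi((t-x)/a_n)$ to $Y(t)$. Here $\psi$ is smooth, supported on $[-1,1]$, and has $\psi(0)=1$. For large $n$, $\tau$ vanishes near zero and has bounded Hölder-$\gamma$ norm. Both models thus lie in $\mathcal P_0$ and share the law of $(X,Y(0))$. The targets differ by $\delta_n$, and the divergence is $nE[\tau(X)^2]/2\le Cna_n^{2\gamma+1}=C$. ∎

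### A.5 Proof of Theorem 5

Write $\mathcal L\Delta(z)=\int_0^\infty e^{-zt}\Delta(t)\,dt$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals one on $[0,1/2]$ and zero on $[1,\infty)$.

**Lemma A.2.** *Let $H,k\ge1$ and $\Delta\in C^\ell[0,\infty)$. Suppose that $\int|\Delta|\le H$, that $|\Delta^{(j)}|\le H$ for $j\le\ell$, and that $|\mathcal L\Delta(\mathrm i\omega)|\le e^{-k}$ for $|\omega|\le\sqrt k$. Then $|\Delta(0)|\le CHk^{-3\ell/2}$, with $C$ depending only on $\ell$.*

*Proof.* The function $\mathcal L\Delta$ is analytic in the right half-plane, and continuous and bounded by $H$ on its closure. Seen from a point of the half-plane with $|z|\le\sqrt k$, the segment $[-\mathrm i\sqrt k,\mathrm i\sqrt k]$ subtends an angle of at least $\pi/2$. Its harmonic measure is therefore at least $1/2$. The Poisson inequality for $\log|\mathcal L\Delta|$ gives $|\mathcal L\Delta(z)|\le He^{-k/2}$ at all such points.

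Let $J_0$ be the Bessel function, and define
$$G(v)=\int_0^\infty J_0(2\sqrt{vt})\,\Delta(t)\,dt,\qquad G_1(v)=\int_0^vG .$$
The Laplace transform of $v\mapsto J_0(2\sqrt{vt})$ is $\zeta^{-1}e^{-t/\zeta}$. So that of $G_1$ is $\zeta^{-2}\mathcal L\Delta(1/\zeta)$. Invert along $\operatorname{Re}\zeta=k^{-1/2}$, where $|1/\zeta|\le\sqrt k$. This gives
$$|G_1(v)|\le\tfrac12H\sqrt k\,e^{v/\sqrt k-k/2}\le H\sqrt k\,e^{-k/4}\qquad\text{for }v\le\Omega:=k^{3/2}/4.\tag{9}$$

Now let $\mathcal H(t)=\int_0^\infty\chi(v)J_0(2\sqrt{vt})\,dv$. In polar coordinates on $\mathbb R^2$,
$$\pi\mathcal H(|y|^2)=\int_{\mathbb R^2}\chi(|\xi|^2)e^{2\mathrm i\langle\xi,y\rangle}\,d\xi .$$
So $\mathcal H$ decays faster than every power. Fourier inversion at $\xi=0$, near which $\chi(|\xi|^2)$ equals one, gives $\int\mathcal H=1$ and $\int t^j\mathcal H(t)\,dt=0$ for $j\ge1$. By Taylor's theorem,
$$\int_0^\infty\Omega\,\mathcal H(\Omega t)\,\Delta(t)\,dt=\Delta(0)+O(H\Omega^{-\ell}).$$
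The left side also equals
$$\int\chi(v/\Omega)G(v)\,dv=-\Omega^{-1}\int\chi'(v/\Omega)G_1(v)\,dv,$$
which is $O(H\sqrt k\,e^{-k/4})$ by (9). ∎

**Upper bound.** Put $u(t)=f_S(-t)/f_X(0^+)$ for $t\ge0$. By (5), $\mathrm{AME}=\mu'(0^+)-1/u(0)$. The function $u$ belongs to
$$\mathcal U=\Big\{u\in C^\ell[0,\infty):\ u(0)\ge K^{-2},\ \int|u|\le K,\ |u^{(j)}|\le K^2\text{ for }j\le\ell\Big\}.$$

By Assumption 1, the limit measure $B$ is $f_X(0^+)$ times the law of $\varepsilon$. Writing $\nu^*(\omega)=\int e^{\mathrm i\omega y}d\nu(y)$, independence gives
$$M^*(\omega)=B^*(\omega)\,\mathcal Lu(\mathrm i\omega),\qquad |B^*(\omega)|\ge K^{-2}e^{-K\omega^2}.$$
Set $k=\log n/\{10(K+1)\}$. Choose $\hat u\in\mathcal U$ to minimize, to within $1/n$,
$$\sup_{|\omega|\le\sqrt k}\big|\hat M^*(\omega)-\hat B^*(\omega)\,\mathcal Lu(\mathrm i\omega)\big| .$$

The proof of (8) used only Assumption 5 and the existence of $B$. Since $\delta_n\le n^{-2/5}$, Markov's inequality gives $\|\hat M-M\|+\|\hat B-B\|\le n^{-1/5}$ with probability at least $1-Cn^{-1/5}$. On that event, (7) and the triangle inequality give, for $|\omega|\le\sqrt k$ and large $n$,
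$$|\mathcal L(\hat u-u)(\mathrm i\omega)|\le C\sqrt k\,e^{Kk}\,n^{-1/5}\le e^{-k}.$$
Lemma A.2 yields $|\hat u(0)-u(0)|\le Ck^{-3\ell/2}$.

Both $1/\hat u(0)$ and $1/u(0)$ always lie in $[0,K^2]$. Hence $E|1/\hat u(0)-1/u(0)|\le C(\log n)^{-3\ell/2}$. The term $\mu'(0^+)$ is estimable at a polynomial rate from one-sided kernel estimates of $f_X$, $f_X\mu$ and their derivatives, truncated to their known ranges. This proves the upper bound.

**Lower bound.** Let $k=\lceil8\log n\rceil$, and let $\phi$ be the standard normal density. We use three standard facts about Laguerre polynomials, for $t\ge0$ and integers $j\ge0$:

- $\mathcal LL_k(z)=(z-1)^k/z^{k+1}$.
- $\frac{d}{dt}\{e^{-t}L_k^{(j)}(t)\}=-e^{-t}L_k^{(j+1)}(t)$, where $L_k^{(j)}$ is the generalized Laguerre polynomial.
- $|L_k^{(j)}(t)|\le\binom{k+j}{k}e^{t/2}$ (NIST DLMF, 18.14.8).

Put $e_k(t)=e^{-\sqrt k\,t}L_k(\sqrt k\,t)$ for $t\ge0$, and $e_k=0$ for $t<0$. Then $e_k(0)=1$, and for $j\le\ell$,
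$$\mathcal Le_k(z)=\frac{z^k}{(z+\sqrt k)^{k+1}},\qquad \Big|\frac{d^j}{dt^j}e_k(t)\Big|\le Ck^{3j/2}e^{-\sqrt k\,t/2}.$$
In particular, $\int e_k=0$.

We first show that $e_k$ is almost erased by Gaussian noise. For $|\omega|\le\sqrt k$ we have $|\mathcal Le_k(\mathrm i\omega)|\le2^{-k/2}$, and for all $\omega$ it is at most one. Fourier inversion gives $\sup|e_k*\phi|\le C2^{-k/2}$. The tails of $e_k$ and $\phi$ give $\int_{|y|>k}|e_k*\phi|\le Ce^{-k/4}$. Together,
$$\int|e_k*\phi|\le Ce^{-k/4}.\tag{10}$$

Next define $\Delta(t)=e_k(t)\chi(t/\sqrt k)-d_k\psi(t)$ for $t\ge0$. Here $\psi$ is a fixed smooth density on $[1,2]$, and $d_k$ is chosen so that $\int\Delta=0$. The part of $e_k$ removed by $\chi$ has absolute integral at most $Ce^{-k/4}$. Hence $\int|\Delta-e_k|\le Ce^{-k/4}$, and (10) also holds for $\Delta$. Moreover $\Delta(0)=1$ and $|\Delta^{(j)}|\le Ck^{3j/2}$. We also have $|\Delta|\le C\phi$, because $e^{-\sqrt k\,t/2}\le e^{-t^2/2}$ for $t\le\sqrt k$.

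Extend $\Delta$ across the origin by reflection:
$$\tilde\Delta(t)=\Delta(-t)\quad(t\le0),\qquad \tilde\Delta(t)=\sum_{j=1}^{\ell+1}c_j\Delta(jt)\quad(t>0).$$
The coefficients solve the Vandermonde system $\sum_jc_jj^{\,q}=(-1)^q$ for $q=0,\dots,\ell$. Then $\tilde\Delta\in C^\ell(\mathbb R)$ obeys the same pointwise bounds as $\Delta$ and integrates to zero on each half-line.

Let $a=c\,k^{-3\ell/2}$ with $c$ small. Then $f_1=\phi+a\tilde\Delta$ is a density between $\phi/2$ and $2\phi$, with median zero and with derivatives up to order $\ell$ bounded by $K$.

Keep $I$ and $\varepsilon$ independent standard normal. Put $s_1=F_1^{-1}\circ\Phi$, where $F_1$ and $\Phi$ are the distribution functions of $f_1$ and $\phi$. Define
$$Y(x)=s_1(I)+\varepsilon+x-s_1(x).$$
This model lies in $\mathcal Q$. For $X>0$ it gives $Y=X+\varepsilon$, exactly as the Gaussian Tobit model does. Among bunchers, the two outcome densities differ by $a\,\Delta(-\,\cdot)*\phi$. By (10), the sample laws are within $Cne^{-k/4}\le C/n$ in total variation.

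The marginal effect is zero in the Gaussian Tobit model. In the second model it is
$$1-s_1'(0)=\frac{a}{\phi(0)+a}\ge c(\log n)^{-3\ell/2}.$$
The two-point bound completes the proof. ∎

## References

Alho, J. M. (1990). Adjusting for nonresponse bias using logistic regression. *Biometrika* 77.

Blomquist, S., W. Newey, A. Kumar and C.-Y. Liang (2021). On bunching and identification of the taxable income elasticity. *Journal of Political Economy* 129.

Caetano, C. (2015). A test of exogeneity without instrumental variables in models with bunching. *Econometrica* 83.

Caetano, C., G. Caetano, L. Goff and E. Nielsen (2025). Identification of causal effects with a bunching design. arXiv:2507.05210.

Caetano, C., G. Caetano and E. Nielsen (2024). Correcting for endogeneity in models with bunching. *Journal of Business & Economic Statistics* 42.

Carroll, R. J. and P. Hall (1988). Optimal rates of convergence for deconvolving a density. *Journal of the American Statistical Association* 83.

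Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *Journal of Econometrics* 32.

D'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Annals of Statistics* 19.

Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. *Econometrica* 64.

Horowitz, J. L. (2001). Nonparametric estimation of a generalized additive model with an unknown link function. *Econometrica* 69.

Huang, K. (2026). Weak identification in bunching designs: rare events and counterfactual uncertainty. arXiv:2610.40719.

Khan, S. and E. Tamer (2010). Irregular identification, support conditions, and inverse weight estimation. *Econometrica* 78.

Miao, W., X. Li, P. Zhang and B. Sun (2021). A stableness of resistance model for nonresponse adjustment with callback data. arXiv:2112.02822.

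NIST Digital Library of Mathematical Functions, Chapter 18.

Saez, E. (2010). Do taxpayers bunch at kink points? *American Economic Journal: Economic Policy* 2.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
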